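\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\inprod}[2]{\langle #1, #2 \rangle}
\newcommand{\Unitary}[1]{\mathbb{U}(#1)}

\title[Overlapping marginals of random quantum states]{Overlapping
marginals and symmetric extensions of random quantum states with
prescribed eigenvalues}
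\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given density matrices on overlapping subsystems of a quantum system,
the quantum marginal problem asks whether they are the marginals of one
global state. We solve this problem for random density matrices with
prescribed eigenvalues, when the local dimension is large and every two
of the subsystems overlap. Under a mild bound on the eigenvalues, the
transition between approximate compatibility and incompatibility occurs
where the infidelities of the given states with the maximally mixed
state add up to $1$. For symmetric extensions of a bipartite state, the
same criterion governs exact solvability. This determines, for every
$k$, the threshold for $k$-extendibility of random induced states, which
was left open by work of Lancien. It also gives the threshold for
antidegradability of random channels. The proofs rest on a
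matrix-valued Stein operator built from infinitesimal random rotations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cH=(\C^d)^{\otimes n}$, call its tensor factors \emph{sites}, and
let $S_1,\dots,S_k$ be sets of sites. A density matrix $\sigma$ on $\cH$
has a marginal $\sigma_{S_j}$ on each $S_j$, obtained by tracing out the
other sites. The \emph{quantum marginal problem} asks which tuples
$(\rho_1,\dots,\rho_k)$ arise in this way. For disjoint $S_j$ all of
them do, and even the version with a prescribed global spectrum has been
solved \cite{Kl}. For overlapping $S_j$ the problem is QMA-complete
\cite{Liu}, and it is already difficult for two subsystems of three
sites \cite{CLL}.

The best known instance is that of symmetric extensions. A density
matrix $\rho$ on $\C^d\otimes\C^d$ is \emph{$k$-extendible} if there is
a density matrix on sites $A,B_1,\dots,B_k$ whose marginal on every pair
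$AB_j$ equals $\rho$. A state is separable if and only if it is
$k$-extendible for all $k$, and this gives the standard hierarchy of
entanglement tests \cite{DPS}. Explicit criteria are known only in
special cases, such as $d=k=2$ \cite{CJKLZ}.

In this paper we take $\rho_j=U_j\Lambda_jU_j^*$, where the $\Lambda_j$
are fixed and the $U_j$ are Haar-distributed. When $d$ is large and any
two of the subsystems overlap, the answer depends on a single number for
each marginal. For an $N\times N$ density matrix, this number is
\[
  \delta(\rho)=1-\frac1N\bigl(\tr\sqrt{\rho}\bigr)^2,
\]
the infidelity of $\rho$ with the maximally mixed state. The transition
occurs at $\sum_j\delta(\rho_j)=1$.

One consequence concerns random induced states on $\C^d\otimes\C^d$,
that is, marginals of a uniform random pure state with an environment of
dimension $s$. Aubrun, Szarek and Ye \cite{ASY} showed that these become
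separable when $s$ reaches $d^3$, up to logarithmic factors. Exact
thresholds are known for entanglement tests given by the spectrum of an
explicit matrix. They are $4d^2$ for the partial transpose \cite{Au} and
$(8/3\pi)^2d^2$ for realignment \cite{AuNe}; see \cite{LaMc} for recent
work on moment-based tests. Extendibility is instead the feasibility of
a semidefinite program. Lancien \cite{La} computed the mean width of the
set of $k$-extendible states, and proved that for fixed $k$ an induced
state is typically not $k$-extendible when $s/d^2$ stays below
$(k-1)^2/4k$. To our knowledge this has remained the best explicit
bound, and the threshold has not been determined for any $k\ge2$.
Theorem \ref{T:induced} determines it for all $k$.

Our method comes from the work of E.~Meckes and M.~Meckes \cite{MM} on
linear functionals of $U\Lambda U^*$, which builds on a construction of
Stein \cite{St}. They perturb $U$ by an infinitesimal random rotation
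and observe that the mean displacement of $U\Lambda U^*$ is proportional
to its traceless part. The remaining fluctuations are controlled by
Lipschitz estimates on the unitary group. We use the same kind of
perturbation, but multiply the displacement by the generator of the
rotation before averaging. This produces one matrix-valued Stein
operator for each subsystem. On polynomials of low degree these
operators are close to mutually orthogonal projections, and that fact
yields both an obstruction and a construction.

Several other ingredients have precedents. The matrix of infinitesimal
generators is the Perelomov--Popov matrix, which Biane \cite{Bi} related
to free probability. The principle that a Haar unitary acts in low
degree like a creation operator plus an annihilation operator appears in
work of Ma and Huang \cite{MaHu}. Our projections play the role of the
projections onto words with a given first letter in a free product. We
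use them as in the norm computations of \cite{AO,Le} and in the
inequalities of Haagerup \cite{Ha} and Ricard and Xu \cite{RiXu}. The
extension we construct is the square of a sum over alternating words.
Such sums are familiar from free Riesz products \cite{Bo} and from the
non-backtracking method \cite{BoCo}.

Asymptotic freeness of random matrices on overlapping sites is known in
various settings \cite{La,ChCo,CGvH}. It does not by itself decide
extendibility, which requires $d^4$ linear equations to hold exactly.
For $k=2,3$ the induced states at the threshold are singular, so errors
cannot be absorbed by adding a multiple of the identity. Section
\ref{S:exact} deals with this difficulty.

The rest of this section gives the precise statements.

\subsection{Main results}

We write $\norm{\cdot}_{op}$, $\norm{\cdot}_{HS}$ and $\norm{\cdot}_1$
for the operator, Hilbert--Schmidt and trace norms. Inequalities between
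Hermitian matrices refer to the positive semidefinite order. Throughout,
$k\ge2$ and $0<\gamma<1$.

Call $S_1,\dots,S_k$ \emph{overlapping} if $S_i\cap S_j\neq\emptyset$
and $S_i\not\subseteq S_j$ whenever $i\neq j$. Examples are the pairs
$AB_1,\dots,AB_k$, the three pairs in a set of three sites, and any
family of distinct sets of a common size greater than $n/2$. Put
$N_j=d^{|S_j|}$. We identify $\C^{N_j}$ with the product of the sites in
$S_j$, taken in increasing order.

\begin{thm}\label{T:marginal}
There are absolute constants $\kappa,d_0>0$ with the following property.
Let $d\ge d_0$, let $S_1,\dots,S_k$ be overlapping, and let $\Lambda_j$
be an $N_j\times N_j$ diagonal density matrix for each $j$. Suppose that
$n$, $k$, $1/\gamma$ and all the numbers $N_j\norm{\Lambda_j}_{op}$ are
at most $d^\kappa$. Let $\rho_j=U_j\Lambda_jU_j^*$, where the
$U_j\in\Unitary{N_j}$ are Haar-distributed and are either independent or
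all equal. Then the following hold with probability at least
$1-\exp(-d^\kappa)$.
\begin{enumerate}
\item If $\sum_j\delta(\Lambda_j)\le1-\gamma$, there is a density matrix
$\sigma$ on $\cH$ such that
\[
 (1-d^{-1/2})\rho_j\le\sigma_{S_j}\le(1+d^{-1/2})\rho_j
 \qquad\text{for all } j.
\]
\item If $\sum_j\delta(\Lambda_j)\ge1+\gamma$, every density matrix
$\sigma$ on $\cH$ satisfies
\[
 \max_j\norm{\sigma_{S_j}-\rho_j}_1\ge\frac{\gamma^2}{16k^2}.
\]
\end{enumerate}
\end{thm}

Some error must be allowed in the first part, since independent $\rho_j$
generally disagree on the intersections $S_i\cap S_j$. For symmetric
extensions there is no such disagreement, and the error can be removed.

\begin{thm}\label{T:exact}
The constants $\kappa,d_0$ can be chosen so that the following also
holds. Let $d\ge d_0$ and let $\Lambda$ be a $d^2\times d^2$ diagonal
density matrix. Suppose that $k+1$, $1/\gamma$ and
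$d^2\norm{\Lambda}_{op}$ are at most $d^\kappa$. Let $\rho=U\Lambda U^*$,
with $U$ Haar-distributed in $\Unitary{d^2}$. Then with probability at
least $1-\exp(-d^\kappa)$:
\begin{enumerate}
\item if $k\,\delta(\Lambda)\le1-\gamma$, then $\rho$ is $k$-extendible;
\item if $k\,\delta(\Lambda)\ge1+\gamma$, then $\rho$ is not
$k$-extendible.
\end{enumerate}
\end{thm}

No lower bound on the eigenvalues is needed. For example, let $\rho$ be
the normalized projection onto a random subspace of codimension $td^2$.
Then $\delta(\rho)=t$, and the transition is at $t=1/k$. This is exactly
where counting dimensions stops forcing the $k$ copies of the subspace
to intersect. We have not tried to optimize $\kappa$, and the proof
gives only a small value.

\subsection{Random induced states}

Let $\psi$ be uniform on the unit sphere of
$\C^d\otimes\C^d\otimes\C^s$. Let $\rho_{d^2,s}$ be the partial trace of
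$\psi\psi^*$ over $\C^s$. Define
\[
 f(y)={}_2F_1\bigl(\tfrac12,-\tfrac12;2;y\bigr)
 =1-\frac y8-\frac{y^2}{64}-\cdots,\qquad
 \phi(\alpha)=\begin{cases}\alpha f(\alpha)^2,&0<\alpha\le1,\\
 f(1/\alpha)^2,&\alpha\ge1.\end{cases}
\]
We will see that $\phi$ is an increasing bijection from $(0,\infty)$ to
$(0,1)$. Let $\alpha_k$ be the solution of $\phi(\alpha_k)=1-1/k$.

\begin{thm}\label{T:induced}
Let $d\to\infty$ and $0<\alpha<\infty$.
\begin{enumerate}
\item Suppose that $k$ is fixed and $s/d^2\to\alpha$. The probability
that $\rho_{d^2,s}$ is $k$-extendible tends to $1$ if $\alpha>\alpha_k$,
and to $0$ if $\alpha<\alpha_k$.
\item Suppose that $k\to\infty$, $k+1\le d^\kappa$ and
$s/(kd^2)\to\alpha$. The same probability tends to $1$ if $\alpha>1/4$,
and to $0$ if $\alpha<1/4$.
\end{enumerate}
\end{thm}

Numerically, $\alpha_2\approx0.592$, $\alpha_3\approx0.875$ and
$\alpha_4\approx1.096$. The corresponding lower bounds from \cite{La}
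are $1/8$, $1/3$ and $9/16$. For large $k$, the series for $f$ gives
$\alpha_k=k/4+1/16+O(1/k)$.

\subsection{Random channels}

An isometry $V:\C^d\to\C^d\otimes\C^s$ defines a quantum channel, which
sends $x$ to the partial trace of $VxV^*$ over $\C^s$. The channel is
\emph{antidegradable} if its output can be reproduced by applying
another channel to the environment $\C^s$. This is a standard
certificate that its quantum capacity is zero.

\begin{cor}\label{T:channel}
Let $V$ be a uniformly random isometry, let $d\to\infty$, and let
$s/d^2\to\alpha\in(0,\infty)$. The probability that the channel is
antidegradable tends to $1$ if $\alpha>\alpha_2$, and to $0$ if
$\alpha<\alpha_2$.
\end{cor}

Section \ref{S:stein} develops the Stein operators. Theorems
\ref{T:marginal} and \ref{T:exact} are proved in Sections
\ref{S:marginal} and \ref{S:exact}, and the two applications in Section
\ref{S:induced}.

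\section{Infinitesimal rotations}\label{S:stein}

We work under the hypotheses of Theorem \ref{T:marginal}, and set
\[
 K=\lceil d^\kappa\rceil,\qquad L=K^3,\qquad m_0=K^{12},\qquad m=K^{13}.
\]
The notation $x\lesssim y$ means that $x\le K^Cy$ for an absolute
constant $C$ which does not depend on $\kappa$. For matrices, or for
linear maps between Hilbert spaces, $X\approx Y$ means that the operator
norm of $X-Y$ is $\lesssim1/d$. Only finitely many constants $C$ occur.
At the end we choose $\kappa$ small and then $d_0$ large. Thus every
$K^C$ is at most $d^{1/4}$, $\log d\le K$, and $K$ exceeds any required
absolute constant.

An event is \emph{likely} if its complement has probability
$\lesssim e^{-K^3}$. An intersection of $\lesssim1$ likely events is
likely, and a likely event has probability at least $1-\exp(-d^\kappa)$.

Let $\tau$ denote the normalized trace on any matrix algebra, and put
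$\norm{x}_\tau^2=\tau(x^*x)$. Let $\cM$ be the algebra of matrices on
$\cH$, with this Hilbert norm, and let $\cM_S$ be the subalgebra acting
only on the sites in $S$. The orthogonal projection $E_S:\cM\to\cM_S$ is
the normalized partial trace. It satisfies $E_S(xyz)=xE_S(y)z$ for
$x,z\in\cM_S$. We abbreviate $E_j=E_{S_j}$. An $N_j\times N_j$ matrix
$x$ gives an element $x^{(j)}\in\cM_{S_j}$ by tensoring with the
identity. We omit the superscript for matrices such as $U_j$ and
$\rho_j$.

Let $\cP_q$ be the space of $\cM$-valued polynomials of degree at most
$q$ in the entries of the $U_j$ and their conjugates. It carries the
inner product $\inprod{F}{F'}=\E\,\tau(F^*F')$ and the corresponding
norm $\norm{F}$. The map $F\mapsto F^*$ preserves degree and norm, and
$E_S$ acts pointwise on $\cP_q$ as an orthogonal projection. For an
$\cM$-valued polynomial $b$, let $\widehat b$ be the compression to
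$\cP_m$ of left multiplication by $b$.

Fix $j$. For an $N_j\times N_j$ Hermitian matrix $T$, let $\partial_T$
be $-\ii$ times the derivative at $\eps=0$ along
$U_j\mapsto e^{\ii\eps T}U_j$. If the unitaries are all equal, they are
all rotated. Sums over $T$ run over a Hilbert--Schmidt orthonormal basis
of the Hermitian matrices. With $G$ an independent standard Gaussian
Hermitian matrix, define
\begin{equation}\label{E:stein}
\begin{split}
 \cN_jF&=\lim_{\eps\to0}\frac1{\ii\eps N_j}\,
 \E\Bigl[G^{(j)}\bigl(F(e^{\ii\eps G}U_j)-F(U_j)\bigr)
 \Bigm|U_1,\dots,U_k\Bigr]\\
 &=\frac1{N_j}\sum_TT^{(j)}\partial_TF .
\end{split}
\end{equation}
The pair $(U_j,e^{\ii\eps G}U_j)$ is exchangeable. By the invariance of
Haar measure, each $\partial_T$, and hence $\cN_j$, is a self-adjoint
operator on every $\cP_q$. For $b=U_jDU_j^*$ with $D$ deterministic, we
have $\partial_Tb=[T^{(j)},b]$. Since $\sum_TTxT=\tr x$, this gives
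\[
 \cN_jb=b-\tau(b),
\]
which is the counterpart of the linear regression identity in \cite{MM}.
The next proposition describes $\cN_j$ on all of $\cP_m$.

\begin{prop}\label{T:proj}
There are orthogonal projections $P_1,\dots,P_k$ on $\cP_m$, with
mutually orthogonal ranges, which have the following properties. Here
$P_j^\perp=1-P_j$.
\begin{enumerate}
\item[(a)] $P_j\approx\cN_j$.
\item[(b)] If $S_j\not\subseteq S$, then $P_jE_S\approx0$ and
$\cN_jE_S\approx0$.
\item[(c)] If $b=U_jDU_j^*$, where $D$ is deterministic and
$\norm{D}_{op}\lesssim1$, then
$P_j^\perp\,\widehat b\,P_j^\perp\approx\tau(D)P_j^\perp$.
\end{enumerate}
\end{prop}

\begin{proof}
The scalar polynomials of degree at most $m$ form a unitary
representation under left translation. It is a quotient of a direct sum
of tensor products $V$, each with at most $m$ factors, which we call
\emph{slots}. It is therefore unitarily equivalent to a
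subrepresentation of that sum. A slot is a copy of some $\C^{N_j}$, and
stands for an entry of $U_j$ or of $\overline{U_j}$. The derivative
$\partial_T$ in $U_j$ acts on it as $\overline T$ in the first case and
as $-T$ in the second. Norm estimates for expressions in the $\cN_j$ and
deterministic maps on $\cM$ may thus be proved on $\cM\otimes V$.

Regard $\cM\otimes V$ as a tensor product of copies of $\C^d$. There is
a row copy and a column copy for each site, and there are $|S_j|$ copies
for each slot of dimension $N_j$. For two copies $x,y$, let
$\omega_{xy}$ be the projection onto their maximally entangled vector
$d^{-1/2}\sum_te_t\otimes e_t$. A direct computation gives
\begin{equation}\label{E:monogamy}
 \norm{\omega_{xy}\omega_{xz}}=1/d\qquad\text{for distinct }x,y,z.
\end{equation}
The matrix $\sum_TT\otimes T$ is the flip, which has norm $1$. The
matrix $N_j^{-1}\sum_TT\otimes\overline T$ is the maximally entangled
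projection. Hence
\[
 \cN_j\approx\sum_u\Omega_{j,u}.
\]
Here $u$ runs over the slots standing for entries of $U_j$, and
$\Omega_{j,u}$ is the product of the projections $\omega$ which match
the row copies of $S_j$ with the copies in the slot $u$.

If $(i,u)\neq(j,v)$, then $\norm{\Omega_{i,u}\Omega_{j,v}}\le1/d$ by
\eqref{E:monogamy}. Indeed, if $u\neq v$, a row copy in $S_i\cap S_j$ is
matched to two different partners. If $u=v$, then $S_i\ne S_j$, so some
copy in that slot is matched to two different partners. It follows that
\[
 \cN_j^2\approx\cN_j,\qquad\cN_i\cN_j\approx0\quad(i\ne j).
\]
The projection $E_S$ is the product of the projections $\omega$ which
match the row and column copies of each site outside $S$. Applying
\eqref{E:monogamy} at a site of $S_j\setminus S$ gives
$\cN_jE_S\approx0$.

Next let $\partial'_T$ be $-\ii$ times the derivative along
$U_j\mapsto U_je^{-\ii\eps T}$, and put
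$\cN_j'=N_j^{-1}\sum_TT^{(j)}\partial_T'$. At the point $U_j$ we have
$\partial_{U_jTU_j^*}=-\partial_T'$. Evaluating \eqref{E:stein} in the
basis $(U_jTU_j^*)$ and using the product rule, we get
$\cN_j(U_jF)=U_jF-U_j\cN_j'F$. That is,
\begin{equation}\label{E:left-right}
 1-\cN_j=U_j\,\cN_j'\,U_j^* .
\end{equation}
The description by slots also applies to right translations on
$\cP_{m+1}$, with the roles of $U_j$ and $\overline{U_j}$ exchanged. So
again $\cN_j'\approx\sum_u\Omega_{j,u}$, now summed over the slots of
$\overline{U_j}$. We have
$\Omega_{j,u}D^{(j)}\Omega_{j,u}=\tau(D)\Omega_{j,u}$. On the range of
$\Omega_{j,v}$, the matrix $D^{(j)}$ acts as the transpose of $D$ in the
slot $v$, which commutes with $\Omega_{j,u}$ for $u\ne v$. Hence
$\Omega_{j,u}D^{(j)}\Omega_{j,v}\approx0$ for $u\neq v$, and so
$\cN_j'D^{(j)}\cN_j'\approx\tau(D)\cN_j'$ on $\cP_{m+1}$. By
\eqref{E:left-right},
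\[
 (1-\cN_j)\,\widehat b\,(1-\cN_j)\approx\tau(D)(1-\cN_j)
 \qquad\text{on }\cP_m.
\]

It remains to find projections satisfying (a), since (b) and (c) then
follow. The spectral projection $P_j^0$ of $\cN_j$ for $[1/2,\infty)$
satisfies $P_j^0\approx\cN_j$. Let $J$ be the summation map from the
external direct sum of the ranges of the $P_j^0$ to $\cP_m$. Then
$J^*J\approx1$, so $J(J^*J)^{-1/2}\approx J$ is an isometry. Take $P_j$
to be the projection onto the image of the $j$th summand under this
isometry.
\end{proof}

Estimates on polynomials imply estimates which hold with high
probability.

\begin{lemma}\label{T:transfer}
Let $\Psi$ be a random linear map on $\cM$ whose matrix entries are
polynomials of degree at most $K^4$. Suppose that
$\norm{\Psi F}\le t\norm{F}$ for all $F\in\cP_{m_0}$. Then it is likely
that the operator norm of $\Psi$ on $\cM$ is at most $(1+K^{-5})t$.
\end{lemma}

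\begin{proof}
If $F$ has degree at most $m_0-K^4$, then
$\norm{\Psi^*F}^2=\inprod{F}{\Psi\Psi^*F}\le t\norm{F}\norm{\Psi^*F}$.
Put $q=K^8$. Apply $\Psi$ and $\Psi^*$ alternately, $q$ times in all, to
a constant of norm $1$. The result has norm at most $t^q$. Summing over
an orthonormal basis of $\cM$ gives
\[
 \E\tr(\Psi^*\Psi)^q\le d^{2n}t^{2q}\le e^{2K^2}t^{2q}.
\]
By Markov's inequality, the conclusion fails with probability at most
$e^{2K^2}(1+K^{-5})^{-2q}\le e^{-K^3}$.
\end{proof}

\section{Overlapping marginals: proof of Theorem \ref{T:marginal}}
\label{S:marginal}

Write $\delta_j=\delta(\Lambda_j)$ and $\Delta=\sum_j\delta_j$. Note
that $\tau(\sqrt{N_j\rho_j})=\sqrt{1-\delta_j}$. We begin with the
obstruction.

\begin{proof}[Proof of Theorem \ref{T:marginal}(2)]
Let
\[
 g_j=\sqrt{N_j\rho_j}+\frac{\gamma}{4k},\qquad w_j=\tau(g_j)g_j^{-1},
 \qquad H=\sum_jw_j\in\cM .
\]
Then $0\le w_j\le8k/\gamma$, so $0\le H\le8K^3$. For $F\in\cP_m$, the
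Cauchy--Schwarz inequality gives
\[
 \norm{P_j^\perp F}^4=|\inprod{P_j^\perp F}{F}|^2
 \le\inprod{P_j^\perp F}{g_jP_j^\perp F}\,\inprod{F}{g_j^{-1}F}.
\]
By Proposition \ref{T:proj}(c), it follows that
$P_j^\perp\le\widehat w_j+\eps$ for some $\eps\lesssim1/d$. Since
$\sum_jP_j^\perp\ge k-1$, we get $\widehat H\ge k-1-k\eps$. Apply Lemma
\ref{T:transfer} to left multiplication by $8K^3-H$, with
$t=8K^3-(k-1)+k\eps$. It is then likely that
\[
 H\ge k-1-k\eps-8K^{-2}\ge k-1-\gamma/4 .
\]
On the other hand, computing the trace on $\C^{N_j}$,
\[
 \tr(\rho_jw_j)=\tau(g_j)\,\tau(N_j\rho_jg_j^{-1})
 \le\Bigl(\sqrt{1-\delta_j}+\frac\gamma{4k}\Bigr)\sqrt{1-\delta_j}.
\]
Hence $\sum_j\tr(\rho_jw_j)\le k-\Delta+\gamma/4\le k-1-3\gamma/4$. For
every density matrix $\sigma$ we conclude that
\[
 \frac\gamma2\le\sum_j\tr\bigl((\sigma_{S_j}-\rho_j)w_j\bigr)
 \le\frac{8k^2}{\gamma}\max_j\norm{\sigma_{S_j}-\rho_j}_1.\qedhere
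\]
\end{proof}

From now until the end of Section \ref{S:exact}, assume that
$\Delta\le1-\gamma$. Put
\[
 r_j=\sqrt{\frac{N_j\rho_j}{1-\delta_j}},\qquad a_j=r_j-1 .
\]
Then $0\le r_j\le K$, $\tau(a_j)=0$ and
$\tau(a_j^2)=\delta_j/(1-\delta_j)$.

For operators $x=(x_1,\dots,x_k)$ and $0\le i,j\le k$, let
\[
 W_\ell^{ij}(x)=\sum x_{h_1}\cdots x_{h_\ell}.
\]
The sum is over all $h_1,\dots,h_\ell\in\{1,\dots,k\}$ for which
consecutive entries of $(i,h_1,\dots,h_\ell,j)$ are different. In
particular, $W_0^{ij}$ is $1$ if $i\ne j$ and $0$ if $i=j$. Sums and
maxima over $g$ or $h$ will always run within $\{1,\dots,k\}$. Splitting
a word at one letter, and telescoping, give
\begin{align}
 W^{ij}_{\ell+1+\ell'}(x)&=\sum_hW_\ell^{ih}(x)\,x_h\,W_{\ell'}^{hj}(x),
 \label{E:split}\\
 W^{ij}_\ell(x)-W^{ij}_\ell(y)&=\sum_{t=1}^\ell\sum_h
 W_{t-1}^{ih}(x)\,(x_h-y_h)\,W_{\ell-t}^{hj}(y).\label{E:telescope}
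\end{align}
Write $W_\ell^{ij}=W_\ell^{ij}(a)$, so that $(W_\ell^{ij})^*=W_\ell^{ji}$.

\begin{lemma}\label{T:words}
Let $F\in\cP_{2m_0}$, $0\le\ell\le L$ and $0\le i,j\le k$.
\begin{enumerate}
\item[(a)] Both $\norm{W_\ell^{ij}F}$ and $\norm{FW_\ell^{ij}}$ are
$\lesssim e^{-\ell/16K}\norm F$.
\item[(b)] Let $\ell\ge1$, and let $S$ contain no $S_h$ with $h\neq i$.
Then
\[
 \norm{E_S(W_\ell^{ij}F)}\lesssim\frac{\norm F}{d}
 +\max_{h\ne j}\norm{\cN_hF}.
\]
If $i\ge1$, the same bound holds for $\norm{P_i(W_\ell^{ij}F)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The degrees involved are less than $m$, so
$W_\ell^{ij}F=W_\ell^{ij}(\widehat a)F$. Define operators on $\cP_m$ by
\[
 \widetilde a_h=\widehat a_h-P_h^\perp\widehat a_hP_h^\perp,\qquad
 c_h=\widetilde a_hP_h^\perp=P_h\widehat a_hP_h^\perp,\qquad
 R_j=1-\sum_{h\ne j}P_h .
\]
Let $p_h=\delta_h+\gamma/2k$ and $p=\sum_hp_h\le1-1/2K$. Proposition
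\ref{T:proj}(c), applied to $a_h$ and to $a_h^2$, gives
\[
 \widetilde a_h\approx\widehat a_h,\qquad
 \norm{c_h}^2\le\frac{p_h}{1-p_h}.
\]

We first bound the words in $c$. For $F'\in\cP_m$ and $\ell\ge1$, let
$F_{\ell,h}=c_hW_{\ell-1}^{hj}(c)F'$, which lies in the range of $P_h$.
Then $W_\ell^{ij}(c)F'=\sum_{h\ne i}F_{\ell,h}$ and
$F_{\ell+1,h}=c_h\sum_{g\ne h}F_{\ell,g}$. By orthogonality,
\begin{align*}
 \sum_h(1-p_h)\norm{F_{\ell+1,h}}^2
 &\le\sum_hp_h\sum_{g\neq h}\norm{F_{\ell,g}}^2\\
 &=\sum_g(p-p_g)\norm{F_{\ell,g}}^2
 \le p\sum_g(1-p_g)\norm{F_{\ell,g}}^2 .
\end{align*}
Also $\sum_h(1-p_h)\norm{F_{1,h}}^2\le p\norm{F'}^2$. Hence
$\norm{W_\ell^{ij}(c)}^2\le2Kp^\ell$ for all $\ell\ge0$.

If $h\ne j$ and $h\ne g$, the ranges of $R_j$ and $c_g$ lie in the range
of $P_h^\perp$, where $\widetilde a_h$ and $c_h$ agree. Reading each
word from the right, we obtain
\begin{equation}\label{E:pingpong}
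 W_\ell^{ij}(\widetilde a)R_j=W_\ell^{ij}(c)R_j,
 \qquad\text{and so}\qquad
 R_iW_\ell^{ij}(\widetilde a)R_j=0\quad\text{if }\ell\ge1.
\end{equation}
Now $\widetilde a_h$ is self-adjoint,
$\widetilde a_h-c_h=\widetilde a_hP_h$, and $P_h\le R_h$. So
\eqref{E:telescope} and the adjoint of \eqref{E:pingpong} give
\[
 W_\ell^{ij}(\widetilde a)=W_\ell^{ij}(c)+\sum_{t=1}^\ell\sum_h
 W_{t-1}^{ih}(c)\,\widetilde a_hP_h\,W_{\ell-t}^{jh}(c)^* .
\]
Therefore
$\norm{W_\ell^{ij}(\widetilde a)}\lesssim(\ell+1)e^{-\ell/4K}
\lesssim e^{-\ell/8K}$.

Let $u_\ell=e^{\ell/16K}\max_{i,j}\norm{W_\ell^{ij}(\widehat a)}$. Using
\eqref{E:telescope} with $x=\widehat a$ and $y=\widetilde a$, and
summing a geometric series,
\[
 e^{\ell/16K}\norm{W_\ell^{ij}(\widehat a)-W_\ell^{ij}(\widetilde a)}
 \lesssim\frac1d\max_{t<\ell}u_t .
\]
Thus $u_\ell\le K^C+\frac12\max_{t<\ell}u_t$, and $u_\ell\le2K^C$ by
induction. This proves the first bound in (a), and the second follows by
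taking adjoints.

The same estimate shows that
$W_\ell^{ij}(\widehat a)\approx W_\ell^{ij}(\widetilde a)$. By
\eqref{E:pingpong}, for $\ell\ge1$,
\[
 \norm{R_i(W_\ell^{ij}F)}\lesssim\frac{\norm F}d+\norm{F-R_jF}
 \lesssim\frac{\norm F}d+\max_{h\ne j}\norm{\cN_hF}.
\]
This gives (b), because $P_i=P_iR_i$, and $E_S\approx E_SR_i$ by
Proposition \ref{T:proj}(b).
\end{proof}

By Lemmas \ref{T:transfer} and \ref{T:words}(a), it is likely that
$\norm{W_\ell^{ij}}_{op}\le K^{C_1}e^{-\ell/16K}$ for all $i,j$ and all
$\ell\le L$, where $C_1$ is an absolute constant. We have
$K^{C_1+2}e^{-L/16K}\le e^{-(L+1)/32K}$. Induction using \eqref{E:split}
with $\ell'=L$ therefore shows that the event
\[
 \cG=\bigl\{\norm{W_\ell^{ij}}_{op}\le K^{C_1}e^{-\ell/32K}
 \text{ for all }i,j\text{ and all }\ell\ge0\bigr\}
\]
is likely. On $\cG$ define
\[
 \theta_{ij}=\sum_{\ell\ge0}W_\ell^{ij},\qquad\eta_j=\theta_{j0},\qquad
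 \xi=1+\theta_{00}.
\]
These matrices have operator norm $\lesssim1$, and the terms with
$\ell>L$ contribute at most $d^{-2}$ to each. The matrix $\xi$ is the
sum of all alternating words in the $a_j$, and is Hermitian. Sorting
words by their first or last letter shows that, for $1\le j,h\le k$,
\begin{equation}\label{E:factor}
 \xi=r_j\eta_j,\qquad\eta_j=\mathbf 1_{h=j}+\theta_{jh}r_h,\qquad
 \sum_h\theta_{hj}=(k-1)\eta_j^* .
\end{equation}

\begin{lemma}\label{T:partial-trace}
It is likely that, for all $1\le j\le k$,
\[
 E_j(\theta_{jj})\approx0\qquad\text{and}\qquad
 E_j(\eta_j\eta_j^*)\approx\frac{1-\delta_j}{1-\Delta}.
\]
\end{lemma}

\begin{proof}
Let $b_h=r_h-(1-\delta_h)r_h^2$, so that $\tau(b_h)=0$. By
\eqref{E:factor},
\begin{align*}
 \sum_h\theta_{jh}r_h\theta_{hj}&=(k-1)\eta_j\eta_j^*-\theta_{jj},\\
 \sum_h(1-\delta_h)\theta_{jh}r_h^2\theta_{hj}
 &=(k-\Delta)\eta_j\eta_j^*-(1-\delta_j)(\eta_j+\eta_j^*-1).
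\end{align*}
Subtracting gives
\[
 (1-\Delta)\eta_j\eta_j^*=(1-\delta_j)(\eta_j+\eta_j^*-1)-\theta_{jj}
 -\sum_h\theta_{jh}b_h\theta_{hj}.
\]
Moreover $E_j(\eta_j)=1+E_j(\theta_{jj})r_j$. It therefore suffices to
show that $E_j(w)\approx0$ is likely for each of the matrices
\[
 w=W_\ell^{jj}\quad(1\le\ell\le L),\qquad
 w=W_\ell^{jh}b_hW_{\ell'}^{hj}\quad(0\le\ell,\ell'\le L).
\]
The map $x\mapsto E_j(wE_jx)$ has norm $\norm{E_j(w)}_{op}$. By Lemma
\ref{T:transfer}, we need only check that
$|\inprod{F'}{wF}|\lesssim1/d$ for unit vectors $F,F'\in\cP_{2m_0}$ with
values in $\cM_{S_j}$.

For such $F$, Proposition \ref{T:proj}(b) gives
$\norm{\cN_hF}\lesssim1/d$ and $\norm{P_hF}\lesssim1/d$ for $h\neq j$.
The first type of $w$ is then covered by Lemma \ref{T:words}(b). For the
second type, the same lemma gives
$\norm{P_h(W_{\ell'}^{hj}F)}\lesssim1/d$ if $\ell'\ge1$. This also holds
for $\ell'=0$, because $W_0^{jj}=0$. The same applies to
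$W_\ell^{hj}F'$. By Proposition \ref{T:proj}(c),
\[
 |\inprod{F'}{wF}|=|\inprod{W_\ell^{hj}F'}{b_hW_{\ell'}^{hj}F}|
 \lesssim1/d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:marginal}(1)]
We have $\xi^2=r_j\eta_j\eta_j^*r_j$. So on the event of Lemma
\ref{T:partial-trace},
\[
 (1-\Delta)E_j(\xi^2)=N_j\sqrt{\rho_j}\,(1+e_j)\sqrt{\rho_j},
\]
where $e_j$ is Hermitian and $e_j\approx0$. In particular
$(1-\Delta)\tau(\xi^2)\approx1$. The marginal of
$\sigma=\xi^2/\tr(\xi^2)$ on $S_j$ is $E_j(\xi^2)/(N_j\tau(\xi^2))$. It
lies between $(1-\eps)\rho_j$ and $(1+\eps)\rho_j$ for some
$\eps\lesssim1/d$.
\end{proof}

\section{Exact extensions: proof of Theorem \ref{T:exact}}
\label{S:exact}

Now let $S_j=\{A,B_j\}$, $U_j=U$, $\Lambda_j=\Lambda$ and $N=d^2$. The
second part of Theorem \ref{T:exact} is contained in Theorem
\ref{T:marginal}(2). For the first part we will correct $\xi^2$ by
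solving a linear equation.

Identify $\cM_{S_1}$ with $M_N(\C)=M_d(\C)\otimes M_d(\C)$, and write
$r=r_1$ and $\eta=\eta_1$. Norms and positivity of linear maps on
$M_N(\C)$ refer to the Hilbert norm $\norm{\cdot}_\tau$. On $\cG$ define
\[
 \Phi(z)=\sum_{j=1}^kE_1\bigl(\theta_{1j}\,z^{(j)}\,\theta_{j1}\bigr),
 \qquad z\in M_N(\C).
\]
Then $\norm{\Phi}\lesssim1$ and $\Phi(z^*)=\Phi(z)^*$. Exchanging the
sites $B_1$ and $B_j$ exchanges $\theta_{1j}$ and $\theta_{j1}$.
Together with the cyclicity of the trace, this shows that $\Phi$ is
self-adjoint.

Let $\Pi$ be the orthogonal projection onto $1\otimes M_d(\C)$. Let
$\Pi'$ be the orthogonal projection onto the traceless matrices in
$M_d(\C)\otimes1$. The next two lemmas describe $\Phi$ on the kernel and
on the range of $\Pi$.

\begin{lemma}\label{T:kernel}
It is likely that $\Phi(1-\Pi)\approx(k-1)\Pi'$.
\end{lemma}

\begin{proof}
Expand $\Phi$ into the maps
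$z\mapsto E_1(W_\ell^{1j}z^{(j)}W_{\ell'}^{j1})$. On $\cG$, those with
$\ell>L$ or $\ell'>L$ have total norm $\lesssim d^{-2}$. If $\Pi z=0$,
the terms with $\ell=\ell'=0$ add up to
$\sum_{j\ne1}E_1(z^{(j)})=(k-1)\Pi'z$.

Let $\mathbf B=\{B_1,\dots,B_k\}$, so that $\Pi z=0$ means
$E_{\mathbf B}(z^{(j)})=0$. Let $Z\in\cP_{m_0}$ be a unit vector with
values in $\cM_{S_j}$ and with $E_{\mathbf B}Z=0$. By Lemma
\ref{T:transfer}, it suffices to prove that
\begin{equation}\label{E:goal}
 \norm{E_1(W_\ell^{1j}ZW_{\ell'}^{j1})}\lesssim1/d
\end{equation}
whenever $\ell,\ell'\le L$ are not both zero. The polynomial $Z^*$
satisfies the same hypotheses as $Z$. Taking adjoints if necessary, we
may assume that $\ell\ge1$.

By Proposition \ref{T:proj}(b), both $\norm{\cN_hZ}$ and
$\norm{\cN_h(Z^*)}$ are $\lesssim1/d$ for $h\neq j$. No $S_h$ is
contained in $\mathbf B$. Hence Lemma \ref{T:words}(b) gives
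$\norm{E_{\mathbf B}(W_t^{ij}Z^*)}\lesssim1/d$ for $0\le i\le k$ and
$1\le t\le L$. For $t=0$ the left side is zero. Since
$a_gW_{t-1}^{gj}=W_t^{0j}-W_t^{gj}$, taking adjoints yields
\begin{equation}\label{E:traceA}
 \norm{E_{\mathbf B}(ZW_{t-1}^{jg})}
 +\norm{E_{\mathbf B}(ZW_{t-1}^{jg}a_g)}\lesssim1/d
 \qquad(1\le g\le k,\ 1\le t\le L).
\end{equation}

We now apply the Stein operator to $F=ZW_{\ell'}^{j1}$. For $x\in\cM$
put
\[
 \cC_{hg}(x)=\frac1N\sum_TT^{(h)}xT^{(g)}
 =\int_{\Unitary N}V^{(h)}x\,(V^{(g)})^*\,dV.
\]
This is the orthogonal projection onto the fixed vectors of a unitary
representation. The vectors fixed by the subgroup $\Unitary d\otimes1$
form $\cM_{\mathbf B}$, so $\cC_{hg}=\cC_{hg}E_{\mathbf B}$. The product
rule and the identity $\partial_Ta_g=[T^{(g)},a_g]$ give
\[
 \cN_hF=(\cN_hZ)W_{\ell'}^{j1}+\sum_{t=1}^{\ell'}\sum_g
 \Bigl(\cC_{hg}(ZW_{t-1}^{jg})\,a_g-\cC_{hg}(ZW_{t-1}^{jg}a_g)\Bigr)
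 W_{\ell'-t}^{g1}.
\]
By \eqref{E:traceA} and Lemma \ref{T:words}(a), we get
$\norm{\cN_hF}\lesssim1/d$ for $h\ne j$. Also $F\in\cP_{2m_0}$ and
$\norm F\lesssim1$. Now \eqref{E:goal} follows from Lemma
\ref{T:words}(b) with $i=1$ and $S=S_1$.
\end{proof}

On the range of $\Pi$ we use a Lipschitz estimate. We need the
concentration inequality of \cite[Corollary 17]{MM-powers}. There is an
absolute constant $c_0>0$ such that, if $\varphi$ is a real function on
$\Unitary N$ which is $\lambda$-Lipschitz for $\norm{\cdot}_{HS}$, then
\begin{equation}\label{E:concentration}
 \Prob\bigl[|\varphi(U)-\E\varphi(U)|\ge t\bigr]
 \le2e^{-c_0Nt^2/\lambda^2}.
\end{equation}

\begin{lemma}\label{T:range}
It is likely that $\Pi\Phi\Pi\ge-\eps$ for some $\eps\lesssim d^{-1/2}$.
\end{lemma}

\begin{proof}
For Hermitian $z\in M_d(\C)$, let $z_j$ be its copy on the site $B_j$.
Since $\Phi$ is self-adjoint and preserves Hermitian matrices, it
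suffices to bound from below the real quadratic form
\[
 Q_U(z)=\sum_{j=1}^k\tau\bigl(z_1\theta_{1j}z_j\theta_{1j}^*\bigr),
 \qquad U\in\cG.
\]

Let $\overline Q=\E[\mathbf 1_{\cG}Q_U]$. For $v\in\Unitary d$,
replacing $U$ by $(1\otimes v)U$ conjugates every word by
$1\otimes v^{\otimes k}$, and preserves $\cG$. Hence
$\overline Q(vzv^*)=\overline Q(z)$. By Schur's lemma,
\[
 \overline Q(z)=\beta_0\tau(z)^2+\beta_1\norm{z-\tau(z)}_\tau^2,
\]
where $0\le\beta_0=\overline Q(1)\lesssim1$. If $z$ runs over a
$\norm{\cdot}_\tau$-orthonormal basis of the Hermitian matrices, then
\[
 x\mapsto d^{-2}\sum_zz_1xz_j=\int_{\Unitary d}v_1xv_j^*\,dv
\]
is an orthogonal projection on $\cM$. Therefore $\sum_zQ_U(z)\ge0$,
which gives $\beta_0+(d^2-1)\beta_1\ge0$. Thus
$\overline Q\ge-\beta_0/(d^2-1)$ on the unit sphere.

It remains to compare $Q_U$ with $\overline Q$. For $U,U'\in\cG$,
summing \eqref{E:telescope} over $\ell$ gives
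\[
 \theta_{1j}(U)-\theta_{1j}(U')=\sum_h\theta_{1h}(U)
 \bigl(a_h(U)-a_h(U')\bigr)\theta_{hj}(U').
\]
Moreover $\norm{a_h(U)-a_h(U')}_\tau\le2K\norm{U-U'}_{HS}/d$. If
$\norm z_\tau=1$, then $\norm z_{op}\le\sqrt d$, and so
\[
 |Q_U(z)-Q_{U'}(z)|\lesssim d^{-1/2}\norm{U-U'}_{HS},\qquad
 |Q_U(z)|\lesssim1.
\]
Extend $U\mapsto Q_U(z)$ from $\cG$ to a function $\varphi_z$ on
$\Unitary N$ satisfying the same two bounds. Then
$|\E\varphi_z-\overline Q(z)|\lesssim\Prob[\cG^c]\lesssim1/d$. By
\eqref{E:concentration}, $|\varphi_z(U)-\E\varphi_z|\lesssim d^{-1/2}$
outside an event of probability $e^{-4d^2}$.

The unit sphere of the Hermitian matrices has a $\frac14$-net with at
most $9^{d^2}$ points. The supremum of $|Q_U-\overline Q|$ on the sphere
is at most twice its maximum on the net. By a union bound, it is likely
that this supremum is $\lesssim d^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exact}(1)]
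We work on the intersection of $\cG$ with the events in Lemmas
\ref{T:partial-trace}, \ref{T:kernel} and \ref{T:range}. We look for an
extension proportional to
\[
 X=\xi\Bigl(1+\sum_{j=1}^ky^{(j)}\Bigr)\xi,\qquad y=y^*\in M_N(\C).
\]
This matrix is invariant under permutations of $B_1,\dots,B_k$. It is
positive semidefinite if $\norm y_{op}\le1/k$. Put
\[
 \mu=\frac{1-\delta_1}{1-\Delta},\qquad e=\mu-E_1(\eta\eta^*),\qquad
 \Gamma(y)=\sum_{j=1}^kE_1\bigl(\eta\,y^{(j)}\eta^*\bigr).
\]
Then $\norm e_{op}\lesssim1/d$, and
$E_1(X)=r\bigl(\mu-e+\Gamma(y)\bigr)r$. Since $\mu r^2$ is a positive
multiple of $\rho$, it suffices to solve $\Gamma(y)=e$ with $y$
Hermitian and $\norm y_{op}\le1/k$.

By the second identity in \eqref{E:factor},
\[
 \Gamma(y)=y+E_1(\theta_{11})\,ry+yr\,E_1(\theta_{11})+\Phi(ryr).
\]
Let $\cR(y)=ryr$, which is a positive semidefinite map of norm at most
$K^2$. Let $\Phi_0=(k-1)\Pi'+\Pi\Phi\Pi$. Lemma \ref{T:kernel} and its
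adjoint give $\Phi\approx\Phi_0$, because $\Pi'\Pi=0$. Since
$E_1(\theta_{11})\approx0$, we obtain
\begin{equation}\label{E:Gamma}
 \Gamma\approx1+\Phi_0\cR .
\end{equation}
By Lemma \ref{T:range}, $1+\cR^{1/2}\Phi_0\cR^{1/2}\ge1/2$. Hence
$1+\Phi_0\cR$ has the inverse
\[
 1-\Phi_0\cR^{1/2}\bigl(1+\cR^{1/2}\Phi_0\cR^{1/2}\bigr)^{-1}\cR^{1/2},
\]
whose norm is $\lesssim1$. By \eqref{E:Gamma}, $\Gamma$ is invertible
too, with $\norm{\Gamma^{-1}}\lesssim1$. Let $y=\Gamma^{-1}(e)$. Then
$\norm y_\tau\lesssim1/d$. The matrix $y$ is Hermitian, because $e$ is
Hermitian and $\Gamma(z^*)=\Gamma(z)^*$.

Finally we bound the operator norm of $y$. By \eqref{E:Gamma} again,
\[
 y=e-\Phi_0\cR(y)+y',\qquad\norm{y'}_\tau\lesssim d^{-2}.
\]
We have $\norm{y'}_{op}\le d\norm{y'}_\tau\lesssim1/d$. The matrix
$\Phi_0\cR(y)$ is a sum of two orthogonal terms, each acting on a single
site. Its operator norm is therefore at most
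$2\sqrt d\,\norm{\Phi_0\cR(y)}_\tau\lesssim d^{-1/2}$. Altogether
$\norm y_{op}\lesssim d^{-1/2}$, and so $\norm y_{op}\le1/k$.
\end{proof}

\section{Induced states and channels: proofs of Theorem \ref{T:induced}
and Corollary \ref{T:channel}}\label{S:induced}

\begin{proof}[Proof of Theorem \ref{T:induced}]
Let $N=d^2$. The state $\rho=\rho_{N,s}$ is distributed as
$U\Lambda U^*$, with $U$ Haar-distributed and independent of $\Lambda$.
We may therefore apply Theorem \ref{T:exact} conditionally on $\Lambda$.

We use two standard facts about normalized Wishart matrices as
$N\to\infty$; see \cite[Chapter 6]{AuSz}. If $s/N\to\alpha$, the
spectral measure of $N\rho$ converges in probability to the
Marchenko--Pastur law $\nu_\alpha$ with mean $1$ and variance
$1/\alpha$. If $s/N\to\infty$, the spectral measure of
$\sqrt{s/N}\,(N\rho-1)$ converges in probability to the semicircle law
of variance $1$. In each case the operator norm of the matrix in
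question is bounded by a constant with probability tending to $1$.

In the first case,
$1-\delta(\rho)\to\bigl(\int\sqrt x\,d\nu_\alpha\bigr)^2$ in
probability. For $\alpha\ge1$ and $y=1/\alpha$, the substitution
$x=1+y+2\sqrt y\cos u$ gives the classical hypergeometric integral
\[
 \int\sqrt x\,d\nu_\alpha
 =\frac2\pi\int_0^\pi\frac{\sin^2u\,du}{\sqrt{1+y+2\sqrt y\cos u}}=f(y).
\]
For $\alpha<1$, the law $\nu_\alpha$ has mass $1-\alpha$ at $0$. The
rest of it is $\alpha$ times the dilation of $\nu_{1/\alpha}$ by
$1/\alpha$, so the integral equals $\sqrt\alpha f(\alpha)$. Thus
$\delta(\rho)\to1-\phi(\alpha)$ for every $\alpha$.

All Taylor coefficients of $f$ after the constant term are negative. So
$\phi$ is strictly increasing on $[1,\infty)$. For $0<\alpha\le1$,
Gauss's summation formula gives
\[
 f(\alpha)+2\alpha f'(\alpha)\ge f(1)+2f'(1)
 =\frac8{3\pi}-\frac4{3\pi}>0,
\]
so $\phi$ is strictly increasing there too. It is continuous, with
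limits $0$ and $1$ at the ends of $(0,\infty)$. Consequently the limit
of $k\delta(\rho)$ is less than $1$ if $\alpha>\alpha_k$, and greater
than $1$ if $\alpha<\alpha_k$. Theorem \ref{T:exact}, with a small fixed
$\gamma$, proves the first part.

In the second part $s/N\to\infty$. The traceless matrix $x=N\rho-1$
satisfies $\norm x_{op}\to0$ and $\tau(x^2)=(1+o(1))N/s$ in probability.
By Taylor's theorem,
\[
 \delta(\rho)=1-\tau\bigl(\sqrt{1+x}\bigr)^2=(1+o(1))\frac{N}{4s}.
\]
Hence $k\delta(\rho)\to1/(4\alpha)$, and Theorem \ref{T:exact} applies
again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{T:channel}]
A channel is antidegradable if and only if its Choi state is
$2$-extendible on the output system \cite{MyLu}. We may take
$V=Y(Y^*Y)^{-1/2}$, where $Y$ is a $ds\times d$ matrix of independent
standard complex Gaussians. Let $g$ be the transpose of $(Y^*Y)^{-1/2}$.
Then
\[
 \sum_{t=1}^de_t\otimes Ve_t
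 =(g\otimes1\otimes1)\sum_{t=1}^de_t\otimes Ye_t .
\]
The last sum is a standard Gaussian vector in
$\C^d\otimes\C^d\otimes\C^s$. Tracing out $\C^s$ shows that the Choi
state is proportional to $(g\otimes1)\rho(g\otimes1)^*$, where $\rho$ is
distributed as $\rho_{d^2,s}$. Conjugating an extension by $g$ or
$g^{-1}$ on the site $A$ shows that this state is $2$-extendible exactly
when $\rho$ is. The result now follows from Theorem \ref{T:induced}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} C.~Akemann and P.~Ostrand.
Computing norms in group $C^*$-algebras.
\emph{Amer. J. Math.}, 98:1015--1047, 1976.

\bibitem{Au} G.~Aubrun.
Partial transposition of random states and non-centered semicircular
distributions.
\emph{Random Matrices Theory Appl.}, 1(2):1250001, 2012.

\bibitem{AuNe} G.~Aubrun and I.~Nechita.
Realigning random states.
\emph{J. Math. Phys.}, 53(10):102210, 2012.

\bibitem{AuSz} G.~Aubrun and S.~Szarek.
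\emph{Alice and Bob Meet Banach}, volume 223 of \emph{Mathematical
Surveys and Monographs}. American Mathematical Society, 2017.

\bibitem{ASY} G.~Aubrun, S.~Szarek, and D.~Ye.
Entanglement thresholds for random induced states.
\emph{Comm. Pure Appl. Math.}, 67:129--171, 2014.

\bibitem{Bi} P.~Biane.
Representations of unitary groups and free convolution.
\emph{Publ. Res. Inst. Math. Sci.}, 31:63--79, 1995.

\bibitem{BoCo} C.~Bordenave and B.~Collins.
Strong asymptotic freeness for independent uniform variables on compact
groups associated to nontrivial representations.
\emph{Invent. Math.}, 237:221--273, 2024.

\bibitem{Bo} M.~Bo\.zejko.
Positive definite functions on the free group and the noncommutative
Riesz product.
\emph{Boll. Un. Mat. Ital. A (6)}, 5:13--21, 1986.

\bibitem{CLL} E.~Carlen, J.~Lebowitz, and E.~Lieb.
On an extension problem for density matrices.
\emph{J. Math. Phys.}, 54:062103, 2013.

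\bibitem{ChCo} I.~Charlesworth and B.~Collins.
Matrix models for $\varepsilon$-free independence.
\emph{Arch. Math.}, 116:585--600, 2021.

\bibitem{CGvH} C.-F. Chen, J.~Garza-Vargas, and R.~van Handel.
A new approach to strong convergence II. The classical ensembles.
arXiv:2412.00593.

\bibitem{CJKLZ} J.~Chen, Z.~Ji, D.~Kribs, N.~L\"utkenhaus, and B.~Zeng.
Symmetric extension of two-qubit states.
\emph{Phys. Rev. A}, 90:032318, 2014.

\bibitem{DPS} A.~Doherty, P.~Parrilo, and F.~Spedalieri.
Complete family of separability criteria.
\emph{Phys. Rev. A}, 69:022308, 2004.

\bibitem{Ha} U.~Haagerup.
An example of a non nuclear $C^*$-algebra, which has the metric
approximation property.
\emph{Invent. Math.}, 50:279--293, 1979.

\bibitem{Kl} A.~Klyachko.
Quantum marginal problem and representations of the symmetric group.
arXiv:quant-ph/0409113.

\bibitem{La} C.~Lancien.
$k$-extendibility of high-dimensional bipartite quantum states.
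\emph{Random Matrices Theory Appl.}, 5(3):1650011, 2016.

\bibitem{LaMc} C.~Lancien and K.~McShane.
Moment-based PPT criteria for random bipartite states.
arXiv:2607.11369.

\bibitem{Le} F.~Lehner.
Computing norms of free operators with matrix coefficients.
\emph{Amer. J. Math.}, 121:453--486, 1999.

\bibitem{Liu} Y.-K. Liu.
Consistency of local density matrices is QMA-complete.
In \emph{APPROX--RANDOM 2006}, volume 4110 of \emph{Lecture Notes in
Computer Science}, pages 438--449. Springer, 2006.

\bibitem{MaHu} F.~Ma and H.-Y. Huang.
How to construct random unitaries. arXiv:2410.10116.

\bibitem{MM-powers} E.~Meckes and M.~Meckes.
Spectral measures of powers of random matrices.
\emph{Electron. Commun. Probab.}, 18:no. 78, 2013.

\bibitem{MM} E.~Meckes and M.~Meckes.
Random matrices with prescribed eigenvalues and expectation values for
random quantum states.
\emph{Trans. Amer. Math. Soc.}, 373:5141--5170, 2020.

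\bibitem{MyLu} G.~O. Myhr and N.~L\"utkenhaus.
Spectrum conditions for symmetric extendible states.
\emph{Phys. Rev. A}, 79:062307, 2009.

\bibitem{RiXu} \'E.~Ricard and Q.~Xu.
Khintchine type inequalities for reduced free products and applications.
\emph{J. Reine Angew. Math.}, 599:27--59, 2006.

\bibitem{St} C.~Stein.
The accuracy of the normal approximation to the distribution of the
traces of powers of random orthogonal matrices.
Technical Report 470, Stanford University Dept. of Statistics, 1995.

\end{thebibliography}

\end{document}
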